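\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Positive solutions of a nonlinear Schr\"odinger system\\ by a direct energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Noris and Ramos that the system $-\Delta u+\lambda u=u^3-\beta uv^2$, $-\Delta v+\lambda v=v^3-\beta vu^2$, $u,v\in H^1_0(\Omega)$, has an unbounded sequence of positive solutions for every $\lambda\in\R$ and every large $\beta$. Testing each equation with the other unknown yields both the Palais--Smale condition and a bound uniform in $\beta$. The proof applies to all $\beta>1$ and all bounded domains $\Omega\subset\R^3$. We also recover the accompanying bounds on the Morse index and on the number of nodal domains of the limit as $\beta\to+\infty$.

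\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^3$ and let $\lambda\in\R$, $\beta>0$. This paper concerns positive solutions (that is, $u>0$ and $v>0$ in $\Omega$) of
\begin{equation}\label{system}
-\Delta u+\lambda u=u^3-\beta uv^2,\qquad -\Delta v+\lambda v=v^3-\beta vu^2,\qquad u,v\in H^1_0(\Omega).
\end{equation}
The system governs the standing waves of two self-focusing Bose--Einstein condensates which repel each other with strength $\beta$. Its energy is
$$
I_\beta(u,v)=\frac12\int_\Omega(|\nabla u|^2+|\nabla v|^2)-\int_\Omega G_\beta(u,v),
$$
where
$$
G_\beta(a,b)=\frac14(a^4+b^4)-\frac\beta2a^2b^2-\frac\lambda2(a^2+b^2).
$$
We write $\|u\|^2=\int_\Omega|\nabla u|^2$, and $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

In the definite case $\lambda>-\lambda_1$, Dancer, Wei and Weth \cite{DWW} found an unbounded sequence of positive solutions for smooth $\Omega$ and $\beta\geqslant1$. They used the symmetry $(u,v)\mapsto(v,u)$ on a Nehari manifold. Noris and Ramos \cite{NR} removed the restriction on $\lambda$ for large $\beta$ (their proof takes $\beta\geqslant26$). Later work on indefinite systems includes bifurcation results \cite{BTW,TW} and the existence of ground states for attractive coupling \cite{CS,XST}. We know of no other proof of the theorem of \cite{NR}. Our aim is to give a simple one, in the following slightly stronger form.

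\begin{thm}\label{existence}
Let $\lambda\in\R$ and $\beta>1$. Then \eqref{system} has positive solutions $(u_k,v_k)$ with $u_k\neq v_k$ and $\|u_k\|+\|v_k\|\to\infty$ as $k\to\infty$.
\end{thm}

The difficulty is compactness. For $\lambda\leqslant-\lambda_1$ neither the quadratic nor the quartic part of $I_\beta$ is definite, and the usual proof that Palais--Smale sequences are bounded breaks down. In \cite{NR} the linear term is therefore modified by means of two parameters, and the modified problem is solved with control of the Morse index. The index is then converted into an a priori bound through localized Poho\v zaev identities, in the interior and at the boundary. Finally, Brezis--Kato estimates and a passage to the limit remove the two parameters. The case $\lambda>-\lambda_1$ rests on \cite{DWW}, or else on the a priori bounds of Gidas and Spruck \cite{GS}.

We need none of these steps, because the energy does control the norm. Multiply the first equation by $v$, the second by $u$, and add:
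\begin{equation}\label{cross}
(\beta-1)\int_\Omega uv(u^2+v^2)=-2\int_\Omega(\nabla u\cdot\nabla v+\lambda uv).
\end{equation}
(Subtracting instead gives the identity $\int_\Omega uv(u^2-v^2)=0$ noted in \cite{DWW,NR}.) For $\beta>1$ and $u,v\geqslant0$, \eqref{cross} bounds the coupling term, and then all the quartic terms, by the square of the norm. The troublesome term $\lambda\int_\Omega(u^2+v^2)$ thus grows at most linearly in the norm. The same holds along Palais--Smale sequences; see Lemma \ref{key}.

What remains is a symmetric mountain pass argument in the manner of \cite{AR}, for which we use the class of maps introduced in \cite{NR}. To keep both components away from zero we discard a set which is invariant under the gradient flow, a device familiar from \cite{LS}. Apart from standard facts about Sobolev spaces and linear elliptic equations, only the Borsuk--Ulam theorem is quoted.

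The other two theorems of \cite{NR} come from the same construction, although Theorem \ref{existence} no longer depends on Morse indices. By the Morse index $m(u,v)$ we mean the largest dimension of a subspace on which $I_\beta''(u,v)$ is negative definite.

\begin{thm}\label{bound}
Let $\lambda\in\R$ and $\beta_0>1$. For each sufficiently large integer $k$ there is a constant $C_k$ such that, for every $\beta\geqslant\beta_0$, \eqref{system} has a positive solution with
$$
u_\beta\neq v_\beta,\qquad \|u_\beta\|+\|v_\beta\|\leqslant C_k,\qquad m(u_\beta,v_\beta)\leqslant k.
$$
\end{thm}

\begin{thm}\label{nodal}
Assume that $\Omega$ is smooth and that, along a sequence $\beta\to+\infty$, the solutions of Theorem {\rm\ref{bound}} converge to $(u,v)$ in $H^1_0(\Omega)\times H^1_0(\Omega)$. Then $\{u+v>0\}$ has at most $k$ connected components.
\end{thm}

Theorem \ref{existence} is proved in Section \ref{Minimax}, and Theorems \ref{bound} and \ref{nodal} in Section \ref{Morse}.

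\section{An energy estimate and a minimax principle}\label{Minimax}

Fix $\beta_0>1$ and let $\beta\geqslant\beta_0$. The letters $C$, $C_0$ stand for positive constants which depend only on $\Omega$, $\lambda$ and $\beta_0$. For $z=(u,v)$ in $H:=H^1_0(\Omega)\times H^1_0(\Omega)$ we put $\|z\|^2=\|u\|^2+\|v\|^2$ and $\sigma z=(v,u)$. With $u^\pm=\max\{\pm u,0\}$, consider the $\sigma$-invariant $C^1$ functional
$$
J(z)=\frac12\|z\|^2-\int_\Omega G_\beta(u^+,v^+).
$$
Abbreviating $a=u^+$ and $b=v^+$, we have
$$
J'(z)(\varphi,\psi)=\int_\Omega\big(\nabla u\cdot\nabla\varphi+\nabla v\cdot\nabla\psi+(\lambda-a^2+\beta b^2)a\varphi+(\lambda-b^2+\beta a^2)b\psi\big).
$$
Since $H^1_0(\Omega)$ embeds compactly in $L^4(\Omega)$, the gradient $\nabla J$ is a locally Lipschitz, compact perturbation of the identity.

\begin{lem}\label{key}
If $\|\nabla J(z)\|\leqslant1$, then $\|z\|^2\leqslant8J(z)+C$. In particular, $J$ satisfies the Palais--Smale condition.
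\end{lem}

\noindent{\sc Proof.} We test with $(b,a)$ and with $z$:
\begin{align*}
J'(z)(b,a)&=\int_\Omega(\nabla u\cdot\nabla b+\nabla v\cdot\nabla a+2\lambda ab)+(\beta-1)\int_\Omega ab(a^2+b^2),\\
J'(z)z&=\|z\|^2+\lambda\int_\Omega(a^2+b^2)+2\beta\int_\Omega a^2b^2-\int_\Omega(a^4+b^4).
\end{align*}
Both left-hand sides are at most $\|z\|$ in absolute value. As $ab(a^2+b^2)\geqslant2a^2b^2$ and $\beta\leqslant C(\beta-1)$, the first identity gives
\begin{equation}\label{coupling}
\beta\int_\Omega a^2b^2\leqslant C(1+\|z\|)^2.
\end{equation}
The second then gives $\int_\Omega(a^4+b^4)\leqslant C(1+\|z\|)^2$, so that $\int_\Omega(a^2+b^2)\leqslant C(1+\|z\|)$ by the Cauchy--Schwarz inequality. Hence
$$
\|z\|^2=4J(z)-J'(z)z-\lambda\int_\Omega(a^2+b^2)\leqslant4J(z)+C(1+\|z\|),
$$
and the estimate follows from Young's inequality. Palais--Smale sequences are thus bounded, and they have convergent subsequences because $\nabla J-{\rm Id}$ is compact.\qed

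\medskip
Let $\eta_t$ be the flow on $H$ of the equation
$$
\dot z=-q(z)\nabla J(z),\qquad q(z)=\frac{\min\{J(z)^+,1\}}{1+\|\nabla J(z)\|}.
$$
Its speed is at most $1$, so it is globally defined. It commutes with $\sigma$, does not increase $J$, and fixes each point of $\{J\leqslant0\}$.

\begin{lem}\label{X}
There is $\delta\geqslant0$, independent of $\beta$, for which the closed set $X=\{(u,v)\in H:\|u\|\geqslant\delta,\ \|v\|\geqslant\delta\}$ has the following properties.
\begin{itemize}
\item[\rm(i)] If $z\notin X$, then $\eta_t(z)\notin X$ for all $t\geqslant0$.
\item[\rm(ii)] If $z=(u,v)\in X$, $J'(z)=0$ and $J(z)>0$, then $z$ is interior to $X$ and is a positive solution of \eqref{system} with $u\neq v$.
\end{itemize}
\end{lem}

\noindent{\sc Proof.} If $\lambda\leqslant-\lambda_1$ we take $\delta=0$, so that $X=H$. If $\lambda>-\lambda_1$ we take $\delta>0$ so small that
$$
J'(z)(u,0)\geqslant\min\{1,1+\lambda/\lambda_1\}\|u\|^2-C\|u\|^4>0\qquad\text{for }0<\|u\|\leqslant\delta.
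$$
Then $\frac{d}{dt}\|u\|^2=-2q(z)J'(z)(u,0)\leqslant0$ along the flow whenever $\|u\|\leqslant\delta$, and no critical point has $\|u\|=\delta$. The same is true of $v$. In either case, (i) holds and $\partial X$ contains no critical point.

Let $z$ be as in (ii). Testing with $(u^-,v^-)$ gives $u,v\geqslant0$, so $z$ solves \eqref{system}. If $u=v$, then $4J(z)=4J(z)-2J'(z)z=2(1-\beta)\int_\Omega u^4\leqslant0$, which is false. If one component vanishes identically, say $v=0$, then $\delta=0$ and so $\lambda\leqslant-\lambda_1$. Testing with the first eigenfunction $\varphi_1>0$ gives $\int_\Omega u^3\varphi_1=(\lambda+\lambda_1)\int_\Omega u\varphi_1\leqslant0$, whence $u=0=v$, again false. By interior regularity and the strong maximum principle, both components are positive.\qed

\medskip
Let $E_k$ be the span of the first $k$ Dirichlet eigenfunctions and let $\bar\gamma(w)=(w^+,w^-)$. The quantity
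$$
J(\bar\gamma(w))=\frac12\|w\|^2+\frac\lambda2\int_\Omega w^2-\frac14\int_\Omega w^4
$$
does not involve $\beta$. Choose a closed ball $Q_k\subset E_k$, centred at $0$ and of radius at least $k$, on whose boundary it is negative, and let $d_k$ be its maximum over $Q_k$. As in \cite{NR}, let $\Gamma_k$ consist of the continuous maps $\gamma:Q_k\to H$ such that $\gamma(-w)=\sigma\gamma(w)$ on $Q_k$ and $\gamma=\bar\gamma$ on $\partial Q_k$. We measure the energy only inside $X$, and set
$$
\ell(\gamma)=\sup_{\gamma(Q_k)\cap X}J,\qquad c_k=\inf_{\gamma\in\Gamma_k}\ell(\gamma).
$$
Note that $c_k\leqslant d_k$, since $\bar\gamma\in\Gamma_k$.

\begin{lem}\label{levels}
As $k\to\infty$, $c_k\to+\infty$ uniformly for $\beta\geqslant\beta_0$.
\end{lem}

\noindent{\sc Proof.} In the variables $s=(a-b)^2$ and $p=ab$,
$$
G_\beta(a,b)\leqslant G_{\beta_0}(a,b)=\frac{s^2}4-\frac{\lambda s}2+(s-\lambda)p-\frac{\beta_0-1}2p^2\leqslant C(1+s^2),
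$$
as one sees by maximizing over $p$. Since $|u^+-v^+|\leqslant|u-v|$, it follows that
\begin{equation}\label{lower}
J(u,v)\geqslant\frac14\|u-v\|^2-C_0\int_\Omega(u-v)^4-C_0.
\end{equation}
Fix any $\rho>2\delta$. By the compact embedding in $L^4(\Omega)$, for all large $k>\rho$ we have $\int_\Omega f^4\leqslant1$ whenever $f\in E_{k-2}^\perp$ and $\|f\|=\rho$.

Given $\gamma\in\Gamma_k$, write $\gamma(w)=(u_w,v_w)$. The map $w\mapsto u_w-v_w$ is odd and equals the identity on $\partial Q_k$. Hence $O=\{w\in Q_k:\|u_w-v_w\|<\rho\}$ is a bounded, open, symmetric neighbourhood of $0$ in $E_k$. Let $P$ be the orthogonal projection onto $E_{k-2}$. By the Borsuk--Ulam theorem, the odd continuous map
$$
\partial O\to E_{k-2}\times\R\cong\R^{k-1},\qquad w\mapsto\big(P(u_w-v_w),\ \|u_w\|-\|v_w\|\big)
$$
has a zero $w$. At this point $u_w-v_w\in E_{k-2}^\perp$, $\|u_w-v_w\|=\rho$ and $\|u_w\|=\|v_w\|\geqslant\rho/2$. Thus $\gamma(w)\in X$, and \eqref{lower} gives $\ell(\gamma)\geqslant\rho^2/4-2C_0$. As $\rho$ may be arbitrarily large, the lemma is proved.\qed

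\medskip
From now on $k$ is so large that $c_k\geqslant1$ for all $\beta\geqslant\beta_0$. We put
$$
K_k=\{z\in X: J(z)=c_k,\ J'(z)=0\}.
$$

\begin{prp}\label{critical}
If $\gamma_n\in\Gamma_k$ and $\ell(\gamma_n)\to c_k$, then there are points $z_n\in\gamma_n(Q_k)$ with $J(z_n)\geqslant c_k$ which converge, along a subsequence, to a point of $K_k$. In particular $K_k\neq\emptyset$.
\end{prp}

\noindent{\sc Proof.} Take $\varepsilon_n\to0^+$ with $\ell(\gamma_n)\leqslant c_k+\varepsilon_n^2$. Since $\eta_{\varepsilon_n}\circ\gamma_n\in\Gamma_k$, there is $z_n\in\gamma_n(Q_k)$ such that $\eta_{\varepsilon_n}(z_n)\in X$ and $J(\eta_{\varepsilon_n}(z_n))\geqslant c_k$. By Lemma \ref{X}(i), the whole arc $\eta_t(z_n)$, $0\leqslant t\leqslant\varepsilon_n$, lies in $X$. In particular $J(z_n)\leqslant\ell(\gamma_n)$, so $c_k\leqslant J\leqslant c_k+\varepsilon_n^2$ on the arc. By the mean value theorem, the arc contains a point $y_n$ at which the rate of decrease of $J$ satisfies
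$$
\frac{\|\nabla J(y_n)\|^2}{1+\|\nabla J(y_n)\|}\leqslant\varepsilon_n.
$$
By Lemma \ref{key}, a subsequence of $(y_n)$ converges to a point of $K_k$. Finally, $\|z_n-y_n\|\leqslant\varepsilon_n$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{existence}.} Take $\beta_0=\beta$ and pick $z_k\in K_k$ for each large $k$. By Lemma \ref{X}(ii), $z_k$ is a positive solution with distinct components. By Lemma \ref{levels}, $J(z_k)=c_k\to\infty$, and therefore $\|z_k\|\to\infty$.\qed

\begin{rem}
Lemma \ref{key} does not extend to $\beta=1$. For this value and $\lambda=-\lambda_1$, all the pairs $(t\varphi_1,t\varphi_1)$, $t>0$, are solutions with zero energy.
\end{rem}

\section{Morse index and nodal domains}\label{Morse}

By Lemma \ref{key}, the set $K_k$ is compact and
\begin{equation}\label{uniform}
\|z\|^2\leqslant8d_k+C\qquad\text{for all }z\in K_k\text{ and all }\beta\geqslant\beta_0.
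\end{equation}
For Theorem \ref{bound} it remains to find $z\in K_k$ with $m(z)\leqslant k$. Such bounds are classical for $C^2$ functionals \cite{LaS}, but $J$ need not be $C^2$. We argue directly by pushing along negative directions of the Hessian, an idea of Fang and Ghoussoub \cite{FG}. The next lemma is all the second-order information we need.

\begin{lem}\label{taylor}
Let $z$ be a positive solution, and let $I_\beta''(z)$ be negative definite on a finite-dimensional subspace $F\subset H$. Then, for all small $r>0$,
$$
J(y+h)\leqslant J(y)+J'(y)h-r\|h\|^2\qquad\text{if }\ \|y-z\|\leqslant3r,\ h\in F,\ \|h\|\leqslant r.
$$
\end{lem}

\noindent{\sc Proof.} Otherwise there are $y_n\to z$, $t_n\to0^+$ and unit vectors $e_n\to e$ in $F$ such that
$$
D_n:=t_n^{-2}\big(J(y_n+t_ne_n)-J(y_n)-t_nJ'(y_n)e_n\big)
$$
satisfies $\liminf D_n\geqslant0$. Passing to a subsequence, we may assume that $y_n$ and $e_n$ converge a.e.\ and are dominated by a function in $L^4(\Omega)$. With $g(\xi_1,\xi_2)=G_\beta(\xi_1^+,\xi_2^+)$,
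$$
D_n=\frac12-\int_\Omega t_n^{-2}\big(g(y_n+t_ne_n)-g(y_n)-t_n\nabla g(y_n)\cdot e_n\big).
$$
The local Lipschitz constant of $\nabla g$ grows at most quadratically, so the integrand is bounded in absolute value by a fixed multiple of $(1+|y_n|^2+|e_n|^2)|e_n|^2$. It converges a.e.\ to $\frac12D^2G_\beta(z)(e,e)$, because $z(x)$ lies in the open quadrant, where $g=G_\beta$. By dominated convergence $D_n\to\frac12I_\beta''(z)(e,e)<0$, a contradiction.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{bound}.} Fix $\beta\geqslant\beta_0$ and suppose that $m(z)>k$ for all $z\in K_k$. Using Lemma \ref{X}(ii), cover $K_k$ by open balls $B(z_i,r_i)$, $i=1,\dots,N$, with $z_i\in K_k$, so that
\begin{itemize}
\item the inequality of Lemma \ref{taylor} holds for $z_i$, $r_i$ and a space $F_i$ of dimension $k+1$;
\item the ball $B_i=B(z_i,3r_i)$ lies in $X\cap\{J>0\}$ and is disjoint from $\sigma B_i$.
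\end{itemize}
Let $r=\min_ir_i$ and $0<s<r/(N+1)$.

\smallskip
\noindent{\sc Step 1.} Given $i$ and $\gamma\in\Gamma_k$, we lower $\gamma$ near $z_i$. Let $p(w)$ be the orthogonal projection of $\nabla J(\gamma(w))$ onto $F_i$. There is a continuous, nowhere vanishing $\tilde p:Q_k\to F_i$ with $\|\tilde p-p\|\leqslant s^2$ on $Q_k$. Indeed, the range of a smooth approximation of $p$ has measure zero because $\dim F_i>k$, and it suffices to subtract a small vector outside this range. The unit field $e=-\tilde p/\|\tilde p\|$ satisfies $J'(\gamma(w))e(w)\leqslant s^2$.

Let $\chi:H\to[0,1]$ be continuous, equal to $1$ on $B(z_i,2r_i)$ and to $0$ outside $B_i$. Define
$$
h(w)=s\chi(\gamma(w))e(w),\qquad\tilde\gamma(w)=\gamma(w)+h(w)+\sigma h(-w).
$$
Only points of $B_i\cup\sigma B_i\subset X\cap\{J>0\}$ are moved, so $\tilde\gamma\in\Gamma_k$. At most one of $h(w)$, $h(-w)$ is nonzero, so each point moves by at most $s$. Moreover,
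\begin{equation}\label{push}
J(\tilde\gamma(w))\leqslant J(\gamma(w))+s^3-rs^2\chi(\gamma(w))^2\qquad\text{for all }w\in Q_k.
\end{equation}
If $\gamma(w)\in B_i$, this is Lemma \ref{taylor}. If $\gamma(w)\in\sigma B_i$, it follows from the inequality at $-w$. In the remaining case it is trivial.

\smallskip
\noindent{\sc Step 2.} Start from $\gamma\in\Gamma_k$ with $\ell(\gamma)\leqslant c_k+s^3$, apply Step 1 for $i=1,\dots,N$ in turn, and call the result $\gamma_s$. Points outside $X$ never move, so $\gamma_s(w)\in X$ implies $\gamma(w)\in X$. Hence \eqref{push} gives
$$
\ell(\gamma_s)\leqslant c_k+(N+1)s^3.
$$
If $\gamma_s(w)\in B(z_i,r_i)$ then, since $Ns<r_i$, this point lay in $B(z_i,2r_i)$ just before the $i$-th move. Therefore
$$
J(\gamma_s(w))\leqslant c_k+(N+1)s^3-rs^2<c_k.
$$
Thus $\ell(\gamma_s)\to c_k$ as $s\to0$, while $\gamma_s(Q_k)\cap\{J\geqslant c_k\}$ avoids a fixed neighbourhood of $K_k$. This contradicts Proposition \ref{critical}. So some $z\in K_k$ has $m(z)\leqslant k$, and Lemma \ref{X}(ii) and \eqref{uniform} give the other assertions.\qed

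\medskip
\noindent{\bf Proof of Theorem \ref{nodal}.} Write $z_\beta=(u_\beta,v_\beta)$ and $z=(u,v)$. As in \cite{NR}, we attach a negative direction of $I_\beta''(z_\beta)$ to each component. Our choice of direction makes decay estimates unnecessary.

\smallskip
\noindent{\sc Step 1.} We first check that $z$ is continuous. We have $-\Delta u_\beta\leqslant|\lambda|u_\beta+u_\beta^3$, and the right-hand side is bounded in $L^2(\Omega)$. By comparison with the corresponding Dirichlet problem and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$, the functions $u_\beta$ are uniformly bounded; so are the $v_\beta$. According to \cite[Theorem 1.1]{NTTV}, on a smooth domain any family of positive solutions of \eqref{system} which is bounded in $L^\infty(\Omega)$ is bounded in $C^{0,\alpha}(\overline\Omega)$, uniformly in $\beta>0$, for each $\alpha\in(0,1)$. Hence $u$ and $v$ are continuous on $\overline\Omega$ and vanish on $\partial\Omega$. Also $uv=0$, by \eqref{coupling}.

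\smallskip
\noindent{\sc Step 2.} Let $\omega$ be a component of $\{u+v>0\}$. Since $z$ is continuous and vanishes on $\partial\omega$, the pair $\bar z=(\bar u,\bar v)={\bf 1}_\omega z$ belongs to $H$. Put
$$
h_\beta=(\varphi_\beta,\psi_\beta)=\big(\min\{u_\beta,\bar u\},\min\{v_\beta,\bar v\}\big),
$$
so that $h_\beta\to\bar z$ in $H$. Let $I_0$ be the energy with $\beta=0$. Subtracting $I_\beta'(z_\beta)h_\beta=0$, we find
\begin{align*}
I_\beta''(z_\beta)(h_\beta,h_\beta)={}&I_0''(z_\beta)(h_\beta,h_\beta)-I_0'(z_\beta)h_\beta\\
&+\beta\int_\Omega\big(v_\beta^2\varphi_\beta(\varphi_\beta-u_\beta)+u_\beta^2\psi_\beta(\psi_\beta-v_\beta)+4u_\beta v_\beta\varphi_\beta\psi_\beta\big).
\end{align*}
The integral is nonpositive, because $0\leqslant\varphi_\beta\leqslant u_\beta$, $0\leqslant\psi_\beta\leqslant v_\beta$ and $\varphi_\beta\psi_\beta=0$. The remaining terms converge to
$$
I_0''(z)(\bar z,\bar z)-I_0'(z)\bar z=-2\int_\omega(u^4+v^4)<0.
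$$
So $h_\beta$ is a negative direction for large $\beta$. It vanishes outside $\omega$, and hence the directions attached to different components are orthogonal for $I_\beta''(z_\beta)$. If there were $k+1$ components, we would have $m(z_\beta)\geqslant k+1$ for large $\beta$, contrary to Theorem \ref{bound}.\qed

\begin{rem}
Proposition 3.1 of \cite{NR} bounds the norm of a solution in terms of its Morse index, with no sign condition on the solution or on $\beta$. That result is of independent interest, and we have neither used nor reproved it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, {\em J. Funct. Anal.} {\bf 14} (1973), 349--381.

\bibitem{BTW} T. Bartsch, R. Tian and Z.-Q. Wang, Bifurcations for a coupled Schr\"odinger system with multiple components, arXiv:1408.4613.

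\bibitem{CS} M. Clapp and A. Szulkin, Solutions to indefinite weakly coupled cooperative elliptic systems, arXiv:2003.12343.

\bibitem{DWW} E. N. Dancer, J. Wei and T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 27} (2010), 953--969.

\bibitem{FG} G. Fang and N. Ghoussoub, Morse-type information on Palais--Smale sequences obtained by min-max principles, {\em Comm. Pure Appl. Math.} {\bf 47} (1994), 1595--1653.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, {\em Comm. Partial Differential Equations} {\bf 6} (1981), 883--901.

\bibitem{LaS} A. C. Lazer and S. Solimini, Nontrivial solutions of operator equations and Morse indices of critical points of min-max type, {\em Nonlinear Anal.} {\bf 12} (1988), 761--775.

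\bibitem{LS} Z. Liu and J. Sun, Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations, {\em J. Differential Equations} {\bf 172} (2001), 257--299.

\bibitem{NR} B. Noris and M. Ramos, Existence and bounds of positive solutions for a nonlinear Schr\"odinger system, {\em Proc. Amer. Math. Soc.} {\bf 138} (2010), 1681--1692; arXiv:0912.0150.

\bibitem{NTTV} B. Noris, H. Tavares, S. Terracini and G. Verzini, Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition, {\em Comm. Pure Appl. Math.} {\bf 63} (2010), 267--302; arXiv:0810.5537.

\bibitem{TW} R. Tian and Z.-Q. Wang, Bifurcation results of positive solutions for an indefinite nonlinear elliptic system II, {\em Adv. Nonlinear Stud.} {\bf 13} (2013), doi:10.1515/ans-2013-0115.

\bibitem{XST} R. Xu, J. Su and R. Tian, Ground state of indefinite coupled nonlinear Schr\"odinger systems, arXiv:2601.16601.

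\end{thebibliography}

\end{document}
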